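\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Harnack inequality and positive multipliers]
{A Harnack inequality and\\ positive radial multipliers on free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the maps on a free product of tracial probability spaces which multiply each reduced word by a function of its length.
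First, we prove that the multiplier $T_\rho$ with symbol $\rho^n$, where $0\leq\rho\leq 1$, satisfies the Harnack inequality
$T_\rho x\geq (1-\rho)(1+\rho)^{-3}\tau(x)$ for all $x\geq 0$.
The constant depends neither on the factors nor on their number, and it is the best such constant.
Combining this with a reverse inequality for negative $\rho$, we determine all radial multipliers which preserve positivity on every tracial free product.
The unital ones form a simplex whose extreme points are indexed by $[-1,1]$, and only two of these extreme points are completely positive.
Among the consequences are the stability of Doeblin's condition under free products and a L\'evy--Khintchine formula for positive radial semigroups.
The same inequality holds for the word length on free groups and for the free Ornstein--Uhlenbeck semigroup, in any number of variables.
\end{abstract}

\maketitle

\section{Introduction}

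A free product of noncommutative probability spaces is graded by the length of reduced words.
Multiplication by an element of one factor changes this length by $1$, $0$ or $-1$, so mixed moments of free random variables are sums over Motzkin paths.
Lenczewski \cite{L} obtained a decomposition of this type from a tensor product model, in which each variable is a series of {\it replicas} acting at different depths.
He proposed to study the space of product functionals obtained by attaching weights to the paths.
A basic question about any such weighting is whether it respects positivity.

In this paper, we ask this question for maps rather than for functionals.
Let $(\M,\tau)$ be the free product of tracial probability spaces $(\A_i,\tau_i)$, where $i\in I$.
A real sequence $m$ defines the {\it radial multiplier}
$$
M_m(1)=m(0),\qquad M_m(a_1\cdots a_n)=m(n)\,a_1\cdots a_n,
$$
where $a_k\in{\rm Ker}(\tau_{i_k})$ and $i_1\neq\cdots\neq i_n$.
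Thus, $\tau(M_m(x)y)$ is obtained from the moment $\tau(xy)$ by weighting each path according to its height between $x$ and $y$.
The main example is the {\it Poisson semigroup} $T_\rho$, with $m(n)=\rho^n$.
It is the free product of the maps $\rho\,{\rm id}+(1-\rho)\tau_i$, each of which erases its input with probability $1-\rho$.

Radial multipliers are well understood at the matrix level.
Following Haagerup's work on free groups \cite{H}, positive definite radial functions were studied by M\l otkowski \cite{M} for free products of groups and by Haagerup and Knudby \cite{HK} for free groups.
Complete boundedness was treated by Wysocza\'nski \cite{W95}, Ricard and Xu \cite{RX}, and Haagerup and M\"oller \cite{HM}.
Positivity is a weaker requirement, as de Canni\`ere and Haagerup showed with their $n$-positive multipliers on free groups \cite{CH}.
To our knowledge, the positive radial multipliers have not been described.
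For the semigroups, the known dimension-free estimates are upper bounds, such as ultracontractivity \cite{Bo,H} and hypercontractivity \cite{Bi,J,XZ}.

Our first result, stated in Theorem 4.1, is a lower bound. In every tracial free product,
$$
T_\rho x\;\geq\;\frac{1-\rho}{(1+\rho)^3}\,\tau(x)
\qquad\text{for all }x\geq 0\text{ and }0\leq\rho\leq 1 .
$$
This is the constant in Harnack's inequality for the unit ball of $\R^4$, and it cannot be improved.
For the tensor product of $N$ two-point spaces, the best constant is $(1-\rho)^N$.
For a free product of $N$ groups, M\l otkowski's positive definite functions (see also \cite{W93}) give $(1-\rho)/(1+(N-1)\rho)$, which still tends to zero.
This loss is unavoidable at the matrix level, since with infinitely many infinite groups $T_\rho-\varepsilon\tau$ is not completely positive for any $\rho,\varepsilon>0$.

The inequality separates free independence from tensor independence.
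Independent noise on many tensor factors can be defeated by a repetition code.
In a free product, no encoding of even one bit brings the probability of error below a fixed positive number, however many factors are used.

For $-1<\rho<0$, the same inequality holds with its direction reversed.
Our main result, Theorem 5.1, says that these inequalities generate all others.
Namely, $M_m$ is positive on every tracial free product if and only if
$$
m(0)=\mu([-1,1]),\qquad
m(n)=\int_{-1}^{1}\frac{(1+\rho)^3}{4+3\rho+\rho^2}\,\rho^{\,n-1}\,d\mu(\rho)\quad(n\geq 1)
$$
for a finite positive measure $\mu$.
The same condition characterizes positivity on any single free product with infinitely many diffuse factors, for instance on $L(\mathbb{F}_\infty)$ with the block length.
If one asks for complete positivity, or admits nontracial states, only the mixtures of $T_\rho$ with $0\leq\rho\leq 1$ remain.

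The proof of the Harnack inequality has two parts.
The first is an exact formula for moments, which we derive with two replicas of each variable.
It involves an operator $1-\rho C$, where $C$ contracts adjacent letters, analogous to the one used on trees by Pytlik and Szwarc \cite{PS}.
In general, $C$ is unbounded for the Hilbert--Schmidt norm.
The second part shows that $C$ is a contraction for the trace norm, and that this is enough for tensors of rank one.

The paper is organized as follows.
Section 2 fixes the notation.
The moment formula is derived in Section 3, and the Harnack inequality in Section 4.
In Section 5, we classify positive radial multipliers and their semigroups.
Section 6 deals with complete positivity and nontracial states, and Section 7 with free groups and semicircular algebras.

\section{Preliminaries}

We refer to \cite{VDN} for the standard facts on free products.
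Let $\A_i$, where $i\in I$, be von Neumann algebras with faithful normal tracial states $\tau_i$.
Put $\A_i^\circ={\rm Ker}(\tau_i)$ and $a^\circ=a-\tau_i(a)$.
Let $\A=\star_{i\in I}\A_i$ be the algebraic free product with identified units, and let $\tau=\star_{i\in I}\tau_i$.
The von Neumann algebra $\M$ generated by $\A$ in the GNS representation will be called a {\it tracial free product}.
We write $\langle x,y\rangle=\tau(y^*x)$, and we also use $\tau$ for the map $x\mapsto\tau(x)1$.

A {\it reduced word} of length $n$ is a product $a_1\cdots a_n$, where $a_k\in\A_{i_k}^\circ$ and the {\it labels} satisfy $i_1\neq\cdots\neq i_n$.
Let $W_n$ be the span of these words, with $W_0=\C 1$.
By freeness, we have orthogonal and isometric decompositions
\begin{equation}\label{fock}
\A=\bigoplus_{n\geq 0}W_n,\qquad
W_n\cong\bigoplus_{i_1\neq\cdots\neq i_n}\A_{i_1}^\circ\otimes\cdots\otimes\A_{i_n}^\circ .
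\end{equation}

\begin{Definition}
For a real sequence $m=(m(n))_{n\geq 0}$, the {\it radial multiplier} $M_m:\A\to\A$ acts on $W_n$ as multiplication by $m(n)$.
If $m(n)=\rho^n$, where $0^0=1$, it is denoted by $T_\rho$.
We call $M_m$ {\it positive} if $M_m(u^*u)\geq 0$ for all $u\in\A$ or, equivalently, if
\begin{equation}\label{pos}
\tau\big(M_m(u^*u)\,vv^*\big)\geq 0\qquad\text{for all }u,v\in\A .
\end{equation}
\end{Definition}

Condition \eqref{pos} is preserved by pointwise limits of the symbols $m$.
It agrees with the usual notion of positivity, by the following lemma.

\begin{Lemma}\label{ext}
If $m$ is bounded and $M_m$ is positive, then the extension of $M_m$ to $L^2(\M)$ restricts to a normal positive map on $\M$.
\end{Lemma}
\begin{proof}
By Kaplansky's density theorem and $L^2$-continuity, \eqref{pos} holds for all $u,v\in\M$.
Hence $M_mx$ is a positive element of $L^2(\M)$ for every $x\in\M_+$.
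Applying this to $\|x\|-x$, we get $0\leq M_mx\leq m(0)\|x\|$.
Normality follows from the relation $\tau(M_m(x)y)=\tau(xM_m(y))$.
\end{proof}

\begin{Definition}
A tracial free product is {\it rich} if infinitely many of the algebras $\A_i$ are diffuse.
\end{Definition}

A diffuse algebra contains self-adjoint elements with any compactly supported distribution.
The von Neumann algebra of a free product of infinitely many infinite groups is rich.

Optimality will be tested on semicircular variables.
For a real Hilbert space $H$, let $\Gamma(H)$ be the von Neumann algebra generated by the operators $\ell(h)+\ell(h)^*$ on the full Fock space.
Denote by $x_n$ the component of $x\in\Gamma(H)$ in $H_{\C}^{\otimes n}$.
The algebra $\Gamma(H\otimes\R^d)$ is the free product of the algebras $\Gamma(H\otimes e_k)$, where $1\leq k\leq d$.
The isometry $h\mapsto d^{-1/2}h\otimes(e_1+\cdots+e_d)$ induces a trace-preserving embedding $\iota_d:\Gamma(H)\to\Gamma(H\otimes\R^d)$.

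\begin{Lemma}\label{clt}
If $m$ is bounded and $x,y\in\Gamma(H)$, then
$$
\lim_{d\to\infty}\langle M_m\iota_dx,\iota_dy\rangle=\sum_{n\geq 0}m(n)\langle x_n,y_n\rangle .
$$
\end{Lemma}
\begin{proof}
A tensor $(h_1\otimes e_{k_1})\otimes\cdots\otimes(h_n\otimes e_{k_n})$ belongs to $W_r$, where $r$ is the number of maximal constant runs in $(k_1,\ldots,k_n)$.
Therefore, $\langle M_m\iota_dx,\iota_dy\rangle=\sum_n m_d(n)\langle x_n,y_n\rangle$, where $m_d(n)$ is the average of $m(r)$ over all $d^n$ sequences.
For $n\geq 1$, the proportion of sequences with $r=n$ is $(1-1/d)^{n-1}$.
Thus $m_d(n)\to m(n)$, and dominated convergence applies.
\end{proof}

The algebra $\Gamma(\R)$ consists of the bounded functions of one semicircular variable $2\cos\theta$, where $0\leq\theta\leq\pi$.
The $n$th level of its Fock space is spanned by the unit vector $U_n(\theta)=\sin((n+1)\theta)/\sin\theta$.
For $|\rho|<1$, we have the classical formula
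\begin{equation}\label{mehler}
\sum_{n\geq 0}\rho^nU_n(\theta)U_n(\theta')
=\frac{1-\rho^2}{\prod_{\pm}\big(1-2\rho\cos(\theta\pm\theta')+\rho^2\big)} .
\end{equation}
Its value at $(\theta,\theta')=(0,\pi)$ is
\begin{equation}\label{c}
c(\rho):=\sum_{n\geq 0}(-\rho)^n(n+1)^2=\frac{1-\rho}{(1+\rho)^3}.
\end{equation}
We also put $c(1)=0$.

\section{Moment formula}

To study \eqref{pos} for $T_\rho$, consider the sesquilinear form on the algebraic tensor product $\A\otimes\A$ given by
$$
B_\rho(u\otimes v,u'\otimes v')=\tau\big(T_\rho(u'^*u)\,vv'^*\big),
$$
and write $B_\rho(w)=B_\rho(w,w)$.
We denote by $\|w\|_2$ the norm of $w$ in $L^2(\M)\otimes L^2(\M)$.

Two reduced words either concatenate to a reduced word or meet in letters with the same label.
This gives an orthogonal decomposition
$$
\A\otimes\A=\mathcal{S}\oplus\bigoplus_{0\leq k\leq n}\mathcal{D}_{n,k}.
$$
Here $\mathcal{S}$ is spanned by the tensors $ua\otimes bv$, where $ua$ and $bv$ are reduced words and the letters $a,b$ have the same label.
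The space $\mathcal{D}_{n,k}$ is spanned by the tensors $a_1\cdots a_k\otimes a_{k+1}\cdots a_n$, where $a_1\cdots a_n$ is reduced.
Multiplication identifies $\mathcal{D}_{n,k}$ isometrically with $W_n$.
The components of $w\in\A\otimes\A$ will be denoted by $w^{=}\in\mathcal{S}$ and $w_{n,k}\in W_n$.

\begin{Definition}
We define linear maps on $\A\otimes\A$ which vanish on all $\mathcal{D}_{n,k}$.
Let $ua\otimes bv\in\mathcal{S}$ be as above.
\begin{enumerate}[(a)]
\item
Put $C_i(ua\otimes bv)=\tau(ab)\,u\otimes v$ if $a$ and $b$ have label $i$, and zero otherwise.
The map $C=\sum_{i\in I}C_i$ will be called the {\it contraction}.
\item
For $1\leq k\leq n$, put $Y_{n,k}(ua\otimes bv)=u(ab)^\circ v\in W_n$ if $u$ has length $k-1$ and $v$ has length $n-k$, and zero otherwise.
\end{enumerate}
\end{Definition}

\begin{Proposition}\label{formula}
Let $-1<\rho\leq 1$ and $\kappa=(1-\rho)/(1+\rho)$. For every $w\in\A\otimes\A$, it holds that
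$$
B_\rho(w-\rho Cw)=\kappa\|w\|_2^2+\rho R_\rho(w),
$$
where $R_\rho(w)\geq 0$. More precisely,
\begin{align*}
R_\rho(w)={}&\frac{2|w_{0,0}|^2}{1+\rho}
+\kappa\|w^{=}\|_2^2+\kappa\sum_{n\geq 1}\big(\|w_{n,0}\|_2^2+\|w_{n,n}\|_2^2\big)\\
&+(1-\rho)\sum_{i\in I}\|C_iw\|_2^2
+\sum_{n\geq 1}\sum_{k,l=1}^{n}\rho^{|k-l|}\langle z_{n,k},z_{n,l}\rangle ,
\end{align*}
where $z_{n,k}=Y_{n,k}w+t_{n,k-1}w_{n,k-1}+t_{n,k}w_{n,k}$, with $t_{n,0}=t_{n,n}=1$ and $t_{n,k}=1/(1+\rho)$ for $0<k<n$.
\end{Proposition}

\begin{proof}
The matrices $(\rho^{|k-l|})$ are positive semidefinite for $|\rho|\leq 1$, so the stated expression for $R_\rho(w)$ is nonnegative.
For fixed $w$, both sides of the identity are rational functions of $\rho$ with no pole in $(-1,1]$.
Thus, it suffices to prove it for $0<\rho<1$.

Consider the tracial $*$-probability spaces
$$
\widetilde{\A}_i=\A_i\oplus(\A_i\otimes\A_i),\qquad
\widetilde{\tau}_i=\rho\,\tau_i\oplus(1-\rho)(\tau_i\otimes\tau_i),
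$$
and let $(\widetilde{\A},\widetilde{\tau})$ be their algebraic free product.
To $a\in\A_i$ we assign two replicas,
$$
a^{(1)}=(a,a\otimes 1)\qquad\text{and}\qquad a^{(2)}=(a,1\otimes a).
$$
Both assignments are unital trace-preserving $*$-homomorphisms, so they extend to such homomorphisms $\A\to\widetilde{\A}$.
For $a,b\in\A_i^\circ$, we have $\widetilde{\tau}(a^{(1)}b^{(2)})=\rho\tau(ab)$.
Applying \eqref{fock} to $\widetilde{\A}$, we get $\widetilde{\tau}(x^{(1)}y^{(2)})=\tau(T_\rho(x)y)$ for all $x,y\in\A$.
Since $\widetilde{\tau}$ is a trace, the linear map $J(u\otimes v)=u^{(1)}v^{(2)}$ satisfies
$$
\|Jw\|_2^2=B_\rho(w).
$$

We shall expand $J(w-\rho Cw)$ in reduced words of $\widetilde{\A}$.
The space $\widetilde{\A}_i^\circ$ is the orthogonal sum of
$$
K_i=\{(a,b\otimes 1+1\otimes b'):a,b,b'\in\A_i^\circ\},\qquad
0\oplus(\A_i^\circ\otimes\A_i^\circ),\qquad \C\epsilon_i,
$$
where $\epsilon_i=(1-\rho,-\rho)$ and $\|\epsilon_i\|_2^2=\rho(1-\rho)$.
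We identify $K_i$ isometrically with $\A_i^\circ\otimes\C^3$ in such a way that
$$
a^{(1)}=a\otimes\xi,\qquad a^{(2)}=a\otimes\eta,\qquad (a,0)=\sqrt{\rho}\,a\otimes\zeta
$$
for $a\in\A_i^\circ$, where
$$
\xi=(\sqrt{\rho},\sqrt{1-\rho},0),\qquad\eta=(\sqrt{\rho},0,\sqrt{1-\rho}),\qquad\zeta=(1,0,0).
$$
On $\mathcal{D}_{n,k}$, the contraction vanishes and $J$ produces reduced words.
For $ua\otimes bv\in\mathcal{S}$, where $a,b$ have label $i$, we obtain
\begin{align*}
J(1-\rho C)(ua\otimes bv)&=u^{(1)}\big(a^{(1)}b^{(2)}-\rho\tau(ab)\big)v^{(2)}\\
&=u^{(1)}\big(((ab)^\circ,0)+(0,a\otimes b)+\tau(ab)\epsilon_i\big)v^{(2)},
\end{align*}
which is a sum of three reduced words.

Therefore, $J(w-\rho Cw)$ splits into three orthogonal parts.
The first consists of the words with a letter $(0,a\otimes b)$, and the second of the words with a letter $\epsilon_i$.
In both cases, the position of this letter determines the lengths of $u$ and $v$.
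By \eqref{fock}, the squared norms of these parts are
\begin{equation}\label{two}
(1-\rho)\|w^{=}\|_2^2\qquad\text{and}\qquad\rho(1-\rho)\sum_{i\in I}\|C_iw\|_2^2 .
\end{equation}
The third part has all its letters in the spaces $K_i$.
It is the orthogonal sum of $w_{0,0}$ and of the vectors
$$
X_n=\sum_{k=0}^{n}w_{n,k}\otimes e_{2k}+\sqrt{\rho}\sum_{k=1}^{n}Y_{n,k}w\otimes e_{2k-1}\in W_n\otimes(\C^3)^{\otimes n},
$$
where $n\geq 1$ and, for fixed $n$,
$$
e_{2k}=\xi^{\otimes k}\otimes\eta^{\otimes(n-k)},\qquad
e_{2k-1}=\xi^{\otimes(k-1)}\otimes\zeta\otimes\eta^{\otimes(n-k)} .
$$

Since $\langle\xi,\eta\rangle=\rho$ and $\langle\xi,\zeta\rangle=\langle\zeta,\eta\rangle=\sqrt{\rho}$, we have $\langle e_p,e_q\rangle=\rho^{|p-q|/2}$ for $0\leq p,q\leq 2n$.
Put $e_{-1}=e_{2n+1}=0$ and
$$
f_k=e_{2k}-t_{n,k}\sqrt{\rho}\,(e_{2k-1}+e_{2k+1}),\qquad 0\leq k\leq n .
$$
The formula for $\langle e_p,e_q\rangle$ shows that $f_k\perp e_q$ whenever $q\neq 2k$.
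Hence the $f_k$ are mutually orthogonal.
Moreover, $\|f_k\|^2=\langle f_k,e_{2k}\rangle$, which equals $\kappa$ for $0<k<n$ and $1-\rho$ for $k\in\{0,n\}$.
Since
$$
X_n=\sum_{k=0}^{n}w_{n,k}\otimes f_k+\sqrt{\rho}\sum_{k=1}^{n}z_{n,k}\otimes e_{2k-1},
$$
we arrive at
$$
\|X_n\|_2^2=\sum_{k=0}^{n}\|f_k\|^2\|w_{n,k}\|_2^2+\rho\sum_{k,l=1}^{n}\rho^{|k-l|}\langle z_{n,k},z_{n,l}\rangle .
$$
It remains to sum over $n$, add $|w_{0,0}|^2$ and the two terms in \eqref{two}, and use the relations $1-\rho=\kappa+\rho\kappa$ and $1=\kappa+2\rho/(1+\rho)$.
\end{proof}

\begin{Example}
Let us check the formula in two simple cases.
\begin{enumerate}[(a)]
\item
Let $w=a\otimes b$, where $a,b$ are letters with different labels and $\|a\|_2=\|b\|_2=1$.
Then $Cw=0$, and $B_\rho(w)=1$ by freeness.
Since $z_{2,1}=z_{2,2}=ab/(1+\rho)$, the right-hand side is $\kappa+2\rho/(1+\rho)=1$.
\item
Let $w=s\otimes s$, where $s\in\A_i^\circ$ is a {\it symmetry}, that is, $s=s^*$ and $s^2=1$.
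Then $B_\rho(s\otimes s-\rho\,1\otimes 1)=1-\rho^2$.
The right-hand side is $\kappa+\rho(\kappa+1-\rho)=1-\rho^2$.
\end{enumerate}
\end{Example}

\section{Harnack inequality}

We would like to apply Proposition \ref{formula} with $w-\rho Cw=u\otimes v$, so we need to estimate $\|w\|_2$.
The obstacle is that $C$ is unbounded for this norm.
Indeed, if $b_1,\ldots,b_d$ are orthonormal letters, then $\sum_kb_k^*\otimes b_k$ has norm $\sqrt{d}$, whereas its contraction has norm $d$.

Let us view elements of $\A\otimes\A$ as operators of finite rank.
Then $\|\cdot\|_2$ is the Hilbert--Schmidt norm, and the trace norm is
$$
\|w\|_1=\min\Big\{\sum_j\|u_j\|_2\|v_j\|_2:\;w=\sum_ju_j\otimes v_j\Big\}.
$$

\begin{Lemma}\label{contr}
For every $w\in\A\otimes\A$, it holds that $\|Cw\|_1\leq\|w\|_1$.
\end{Lemma}
\begin{proof}
It suffices to consider $w=u\otimes v$.
Choose finitely many orthonormal letters $b_k$ whose span contains the first letters of the words in $v$ and the adjoints of the last letters of the words in $u$.
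Then
$$
u=\tau(u)+\sum_ku_kb_k^*,\qquad v=\tau(v)+\sum_kb_kv_k,
$$
where no word in $u_k$ ends, and no word in $v_k$ begins, with the label of $b_k$.
Since $\tau$ is a trace, the letters $b_k^*$ are orthonormal too.
By \eqref{fock}, we have $\sum_k\|u_k\|_2^2\leq\|u\|_2^2$ and $\sum_k\|v_k\|_2^2\leq\|v\|_2^2$.
Finally, $C(u\otimes v)=\sum_ku_k\otimes v_k$, and the Cauchy--Schwarz inequality gives the claim.
\end{proof}

The next lemma converts this into a sharp estimate of the Hilbert--Schmidt norm.
The block splitting in its proof is familiar from trace norm minimization \cite{RFP}.

\begin{Lemma}\label{rank}
Let $V$ be an operator of rank one with $\|V\|_2=1$, let $w$ have finite rank, and let $0\leq r\leq 1$.
If $\|w-V\|_1\leq r\|w\|_1$, then
$$
(1-r)\|w\|_2\leq 1\leq(1+r)\|w\|_2 .
$$
\end{Lemma}
\begin{proof}
The first inequality follows from $\|w\|_2\leq\|w\|_1$ and $\|w\|_1\leq 1+r\|w\|_1$.
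For the second one, split off the initial and final spaces of $V$ and write
$$
V=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
w=\begin{pmatrix}a&b\\b'&D\end{pmatrix},\qquad
w_0=\begin{pmatrix}a&b\\b'&0\end{pmatrix},
$$
where $a$ is a scalar, $b$ is a row and $b'$ is a column.
Removing the off-diagonal blocks does not increase the trace norm, so
$$
|1-a|+\|D\|_1\leq\|w-V\|_1\leq r\|w_0\|_1+r\|D\|_1 .
$$
Hence $1\leq|a|+r\|w_0\|_1$.

The operator $w_0$ has rank at most two.
Its two largest singular values have product $\|b\|\|b'\|$, and the sum of their squares is $|a|^2+\|b\|^2+\|b'\|^2$.
With $t=\|w\|_2$, this gives
$$
\|w_0\|_1^2=|a|^2+(\|b\|+\|b'\|)^2\leq 2t^2-|a|^2 .
$$
The function $\alpha\mapsto\alpha+r\sqrt{2t^2-\alpha^2}$ is increasing on $[0,t]$, and $|a|\leq t$.
Therefore, $1\leq(1+r)t$.
\end{proof}

\begin{Theorem}\label{harnack}
Let $\M$ be any tracial free product and let $x\in\M_+$. Then
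\begin{enumerate}
\item $T_\rho x\geq\dfrac{1-\rho}{(1+\rho)^3}\,\tau(x)$ for $0\leq\rho\leq 1$,
\smallskip
\item $T_\rho x\leq\dfrac{1-\rho}{(1+\rho)^3}\,\tau(x)$ for $-1<\rho\leq 0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $u,v\in\A$ satisfy $\|u\|_2=\|v\|_2=1$, and put
$$
V=u\otimes v,\qquad w=\sum_{k\geq 0}\rho^kC^kV .
$$
The sum is finite since $C$ shortens words.
We have $w-\rho Cw=V$, so $\|w-V\|_1\leq|\rho|\,\|w\|_1$ by Lemma \ref{contr}.
By Lemma \ref{rank},
$$
\|w\|_2\geq\frac{1}{1+\rho}\quad\text{if }\rho\geq 0,\qquad
\|w\|_2\leq\frac{1}{1+\rho}\quad\text{if }\rho\leq 0 .
$$
On the other hand, Proposition \ref{formula} gives
$$
\tau\big(T_\rho(u^*u)\,vv^*\big)=\frac{1-\rho}{1+\rho}\,\|w\|_2^2+\rho R_\rho(w),
$$
where $R_\rho(w)\geq 0$.
Thus, the left-hand side is at least $c(\rho)$ if $\rho\geq 0$, and at most $c(\rho)$ if $\rho\leq 0$.
In other words, the radial multiplier $T_\rho-c(\rho)\tau$, respectively its negative, satisfies \eqref{pos}.
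Lemma \ref{ext} extends it to a positive map on $\M$.
\end{proof}

We shall see in Corollary \ref{sharp} that both constants are optimal.
First, let us give an application to general channels.
Recall from \cite{BD,Ch} that if $\Psi_i$ are normal unital completely positive maps on $\A_i$ which preserve $\tau_i$, then their {\it free product}, defined on reduced words by
$$
\Psi(a_1\cdots a_n)=\Psi_{i_1}(a_1)\cdots\Psi_{i_n}(a_n),
$$
extends to a map on $\M$ with the same properties.
The hypothesis below is the quantum form of Doeblin's condition, see \cite{Hi}.

\begin{Corollary}
Suppose that the maps $\Psi_i-\varepsilon\tau_i$ are completely positive for some $0<\varepsilon<1$ and all $i\in I$. Then
$$
\Psi(x)\geq\frac{\varepsilon}{(2-\varepsilon)^3}\,\tau(x)\qquad\text{for all }x\in\M_+ .
$$
\end{Corollary}
\begin{proof}
Let $\Psi'$ be the free product of the maps $(\Psi_i-\varepsilon\tau_i)/(1-\varepsilon)$.
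Then $\Psi=T_{1-\varepsilon}\circ\Psi'$, and we apply Theorem \ref{harnack} to $\Psi'(x)$.
\end{proof}

\begin{Remark}
Put $\delta=\varepsilon/(2-\varepsilon)^3$, and let $x,y\in\M_+$ have trace one.
\begin{enumerate}[(a)]
\item
The map $(\Psi-\delta\tau)/(1-\delta)$ is positive and preserves the trace.
Hence $\tau(|\Psi x-\Psi y|)\leq(1-\delta)\tau(|x-y|)$, for any number of factors.
\item
If a uniformly distributed bit is encoded by $x$ or $y$ and decoded by a test $0\leq e\leq 1$, then the probability of error is
$$
\tfrac12\,\tau((1-e)\Psi x)+\tfrac12\,\tau(e\,\Psi y)\geq\delta/2 .
$$
\end{enumerate}
\end{Remark}

\section{Positive radial multipliers}

Let us normalize the multipliers of Theorem \ref{harnack} so that they become unital.

\begin{Definition}
For $-1\leq\rho\leq 1$, put
$$
\gamma(\rho)=\frac{(1+\rho)^3}{4+3\rho+\rho^2},\qquad
\lambda_\rho(0)=1,\qquad\lambda_\rho(n)=\gamma(\rho)\rho^{\,n-1}\quad(n\geq 1).
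$$
The radial multiplier with symbol $\lambda_\rho$ will be denoted by $\Lambda_\rho$.
\end{Definition}

We have $\Lambda_1={\rm id}$ and $\Lambda_{-1}=\tau$. Since $1-c(\rho)=\rho/\gamma(\rho)$, we also have
\begin{equation}\label{Lambda}
\Lambda_\rho=\frac{\gamma(\rho)}{\rho}\big(T_\rho-c(\rho)\tau\big)\qquad\text{for }\rho\notin\{-1,0\}.
\end{equation}

\begin{Theorem}\label{main}
For a real sequence $m$, the following conditions are equivalent:
\begin{enumerate}
\item $M_m$ is positive on every tracial free product,
\item $M_m$ is positive on some rich tracial free product,
\item there is a finite positive measure $\mu$ on $[-1,1]$ such that
$$
m(n)=\int_{-1}^{1}\lambda_\rho(n)\,d\mu(\rho)\qquad\text{for all }n\geq 0 .
$$
\end{enumerate}
Moreover, the measure $\mu$ is unique.
\end{Theorem}

\begin{proof}
By Theorem \ref{harnack} and \eqref{Lambda}, the map $\Lambda_\rho$ is positive for $\rho\notin\{-1,0\}$.
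By continuity of $\lambda_\rho(n)$ in $\rho$, it is positive for all $\rho$.
Thus (3) implies (1), and clearly (1) implies (2).

Assume (2). We first show that $(m(n+1))_{n\geq 0}$ is a moment sequence.
In three different diffuse factors, choose centered symmetries $s,s'$ and a projection $p$ of trace $\delta$.
Let $g_0=1$, and let $g_j=ss's\cdots$ be the alternating word of length $j$.
For real numbers $\alpha_0,\ldots,\alpha_N$, put $u=\sum_j\alpha_jpg_j$ and $v=\sum_jg_j^*p$. Then
$$
u^*u=\sum_{j,k}\alpha_j\alpha_k\,g_j^*p^\circ g_k+\delta x,\qquad
vv^*=\sum_{j,k}g_j^*p^\circ g_k+\delta y,
$$
where $x,y$ are polynomials in $s,s'$ which do not depend on $\delta$.
The words $g_j^*p^\circ g_k$ are reduced, of length $j+k+1$ and of squared norm $\delta(1-\delta)$.
They are orthogonal to each other and to all polynomials in $s,s'$.
Hence \eqref{pos} reads
$$
\delta(1-\delta)\sum_{j,k}\alpha_j\alpha_k\,m(j+k+1)+\delta^2\tau(M_m(x)y)\geq 0 .
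$$
Dividing by $\delta$ and letting $\delta\to 0$, we see that the matrix $(m(j+k+1))_{j,k\geq 0}$ is positive semidefinite.
By Hamburger's theorem, there is a finite positive measure $\nu$ on $\R$ such that
\begin{equation}\label{nu}
m(n)=\int\rho^{\,n-1}\,d\nu(\rho)\qquad\text{for }n\geq 1 .
\end{equation}
For odd $n$, the word $g_n$ is a symmetry.
Taking $u=1+g_n$ and $v=1-g_n$ in \eqref{pos}, we get $m(n)\leq m(0)$.
Thus the even moments of $\nu$ are bounded, so $\nu$ is supported on $[-1,1]$ and $m$ is bounded.

Next, we bound $m(0)$ from below.
For $0<\varepsilon\leq\pi/4$, let $f_\varepsilon,h_\varepsilon\in\Gamma(\R)$ be the indicator functions of $\{\theta\leq\varepsilon\}$ and $\{\theta\geq\pi-\varepsilon\}$, normalized to have trace one.
Put $\beta_n(\varepsilon)=\langle f_\varepsilon,U_n\rangle$.
Then $\langle h_\varepsilon,U_n\rangle=(-1)^n\beta_n(\varepsilon)$ and $\sum_n\beta_n(\varepsilon)^2<\infty$.
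Moreover, $\beta_0(\varepsilon)=1$ and $\beta_n(\varepsilon)\to n+1$ as $\varepsilon\to 0$.

Every diffuse factor contains a copy of $\Gamma(\R)$.
Therefore, our free product contains $\Gamma(\R^d)$ for every $d$, and $M_m$ restricts to the radial multiplier of this subalgebra.
Lemmas \ref{ext} and \ref{clt} give $\sum_n(-1)^nm(n)\beta_n(\varepsilon)^2\geq 0$.
By \eqref{nu}, this means that
$$
\int k_\varepsilon\,d\nu\leq m(0),\qquad\text{where}\quad
k_\varepsilon(\rho)=\sum_{n\geq 1}(-\rho)^{n-1}\beta_n(\varepsilon)^2 .
$$

We claim that $k_\varepsilon\geq 0$ on $[-1,1]$. This is obvious for $\rho\leq 0$.
For $0<\rho<1$, the number $1-\rho k_\varepsilon(\rho)$ is an average of the kernel \eqref{mehler} over $\theta\leq\varepsilon$ and $\theta'\geq\pi-\varepsilon$.
There $\cos(\theta\pm\theta')\leq 0$, so the kernel is at most one.
Finally, $k_\varepsilon(1)=1$ since $f_\varepsilon h_\varepsilon=0$.

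As $\varepsilon\to 0$, formula \eqref{c} shows that $k_\varepsilon(\rho)\to 1/\gamma(\rho)$ for $|\rho|<1$.
The same is true for $\rho=1$, whereas $k_\varepsilon(-1)\to\infty$.
By Fatou's lemma,
\begin{equation}\label{fatou}
\nu(\{-1\})=0\qquad\text{and}\qquad\int\gamma^{-1}\,d\nu\leq m(0).
\end{equation}
Hence (3) holds with
$$
\mu=\gamma^{-1}\nu+\Big(m(0)-\int\gamma^{-1}\,d\nu\Big)\delta_{-1}.
$$
As for uniqueness, the numbers $m(n)$ with $n\geq 1$ are the moments of $\gamma\mu$, so they determine $\mu$ on $(-1,1]$.
The mass at $-1$ is then determined by $m(0)$.
\end{proof}

\begin{Corollary}\label{sharp}
On a rich tracial free product, the constants in Theorem \ref{harnack} are optimal.
\end{Corollary}
\begin{proof}
For $\rho>0$, the multiplier $T_\rho-c'\tau$ has $\nu=\rho\delta_\rho$.
If it is positive, then \eqref{fatou} gives $\rho/\gamma(\rho)\leq 1-c'$, that is, $c'\leq c(\rho)$.
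For $\rho<0$, the multiplier $c'\tau-T_\rho$ has $\nu=-\rho\delta_\rho$, and \eqref{fatou} gives $c'\geq c(\rho)$.
The case $\rho=0$ is trivial.
\end{proof}

\begin{Example}
Let us spell out a few special cases.
\begin{enumerate}[(a)]
\item
Let $E_i$ be the conditional expectation onto $\A_i$. The positivity of $\Lambda_0$ says that
$$
\sum_{i\in I}\big(E_ix-\tau(x)\big)\geq-4\tau(x)\qquad\text{for all }x\in\M_+ .
$$
\item
For $\rho=-1/2$, we get the positive multiplier with symbol
$$
1,\;\tfrac{1}{22},\;-\tfrac{1}{44},\;\tfrac{1}{88},\;\ldots,
$$
which is negative at every nonzero even length.
\item
Let $G$ be a free product of infinitely many infinite groups, with block length $\|g\|$.
Multiplication by $m(\|g\|)$ preserves the positive definite coefficients of the regular representation of $G$ if and only if $m$ satisfies (3).
\end{enumerate}
\end{Example}

Theorem \ref{main} also gives a L\'evy--Khintchine formula.
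It is a counterpart, for positive maps and free products, of the formula of \cite{HK}.
For $n\geq 1$, put
$$
\chi_\rho(n)=\frac{1-\lambda_\rho(n)}{1-\rho}\quad(-1\leq\rho<1),\qquad\chi_1(n)=n-\frac18 .
$$
These functions are continuous in $\rho$, since $\gamma(1)=1$ and $\gamma'(1)=7/8$.

\begin{Corollary}
Let $\psi$ be a real sequence with $\psi(0)=0$.
The multipliers with symbols $e^{-t\psi}$ are positive on every tracial free product for all $t>0$ if and only if
$$
\psi(n)=\int_{-1}^{1}\chi_\rho(n)\,d\sigma(\rho)\qquad(n\geq 1)
$$
for a finite positive measure $\sigma$.
\end{Corollary}
\begin{proof}
Suppose that $e^{-t\psi}=\int\lambda_\rho\,d\mu_t$ with probability measures $\mu_t$.
For $\sigma_t=t^{-1}(1-\rho)\mu_t$, we have
$$
t^{-1}\big(1-e^{-t\psi(n)}\big)=\int\chi_\rho(n)\,d\sigma_t(\rho).
$$
Since $\chi_\rho(1)=(3+3\rho+\rho^2)/(4+3\rho+\rho^2)\geq 1/2$, the masses of $\sigma_t$ stay bounded as $t\to 0$.
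Any weak limit point $\sigma$ has the required property.

Conversely, the symbols in Theorem \ref{main} are closed under sums, products and pointwise limits.
Hence the admissible sequences $\psi$ form a convex cone which is closed under pointwise limits.
This cone contains $1-\lambda_\rho$, because $e^{-t(1-\lambda_\rho)}=e^{-t}\sum_kt^k\lambda_\rho^k/k!$.
Therefore, it contains all the stated integrals.
\end{proof}

\section{Complete positivity and nontracial states}

The proof of Theorem \ref{harnack} used tensors of rank one in Lemma \ref{rank} and traciality in Lemma \ref{contr}.
We now show that neither can be dispensed with.
The equivalence of (1) and (3) below is in the line of the known results on positive definite radial functions \cite{HK,M}, and it is included for comparison.

\begin{Proposition}
For a real sequence $m$, the following conditions are equivalent:
\begin{enumerate}
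\item $M_m$ is completely positive on some rich tracial free product,
\item $\varphi(v^*M_m(u^*u)v)\geq 0$ for all $u,v$ in the algebraic free product of any family of $C^*$-probability spaces with faithful GNS representations, where $\varphi$ is the free product state,
\item $m(n)=\int_0^1\rho^n\,d\mu(\rho)$ for all $n\geq 0$, where $\mu$ is a finite positive measure.
\end{enumerate}
\end{Proposition}
\begin{proof}
For $0\leq\rho\leq 1$, the map $T_\rho$ is a free product of state-preserving unital completely positive maps.
Thus (3) implies (1) and (2) by \cite{BD,Ch}.
Conversely, either of (1) and (2) implies that Theorem \ref{main} applies.
Hence $m$ is bounded and the matrix $(m(j+k+1))$ is positive semidefinite.
By Stieltjes' theorem, it remains to prove that
\begin{equation}\label{hankel}
\sum_{j,k=0}^{N}\alpha_j\alpha_k\,m(j+k)\geq 0\qquad\text{for all }\alpha_0,\ldots,\alpha_N\in\R .
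\end{equation}

Assume (1). For $0\leq j\leq N$ and $1\leq l\leq d$, let $g_{j,l}$ be a product of $j$ centered symmetries, no factor of the free product being used twice in the whole family.
By complete positivity, the matrix with entries $\tau(gM_m(g^*g')g'^*)$, where $g=g_{j,l}$ and $g'=g_{k,l'}$, is positive semidefinite.
Its off-diagonal entries are $m(j+k)$.
Testing it on the vector with entries $\alpha_j/d$ and letting $d\to\infty$, we get \eqref{hankel}.

Assume (2). Take copies of $M_2(\C)$ with the vector state given by the first basis vector, and let $\Omega$ be the cyclic vector of their free product.
For $j\geq 1$, define $g_{j,l}$ as before, with the matrix units $e_{21}$ in place of symmetries. Put
$$
g_j=d^{-1/2}\sum_{l=1}^{d}g_{j,l},\qquad
u=\alpha_0+\varepsilon^{-1}\sum_{j=1}^{N}\alpha_jg_j^*,\qquad
v=1+\varepsilon\sum_{j=1}^{N}g_j .
$$
Then $g_{j,l}^*v\Omega=\varepsilon d^{-1/2}\Omega$.
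The word $g_{j,l}g_{k,l'}^*$ is reduced of length $j+k$, unless $(j,l)=(k,l')$, in which case it is reduced of length $2j-1$.
Therefore,
$$
\varphi(v^*M_m(u^*u)v)=\sum_{j,k=0}^{N}\alpha_j\alpha_k\,m(j+k)+N\varepsilon^2\alpha_0^2m(0)+O(1/d).
$$
Letting $d\to\infty$ and $\varepsilon\to 0$, we get \eqref{hankel} again.
\end{proof}

\begin{Remark}
Condition (3) implies $m(1)^2\leq m(0)m(2)$.
This fails for $T_\rho-\varepsilon\tau$ whenever $\rho,\varepsilon>0$.
It also fails for $\Lambda_\rho$ whenever $|\rho|<1$, since then $\gamma(\rho)>\max\{\rho,0\}$.
Thus, ${\rm id}$ and $\tau$ are the only multipliers $\Lambda_\rho$ which are completely positive on a rich free product.
\end{Remark}

\section{Free groups and semicircular algebras}

Finally, we consider two gradings which differ from the block length.
On the von Neumann algebra $L(\mathbb{F})$ of a free group, let $P_\rho g=\rho^{|g|}g$, where $|g|$ is the word length with respect to a basis.
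On $\Gamma(H)$, let $P_\rho x=\sum_n\rho^nx_n$ be the free Ornstein--Uhlenbeck semigroup.
The upper bound below follows from the inequalities of Haagerup \cite{H} and Bo\.zejko \cite{Bo}.
We include it because our argument gives both bounds at once.

\begin{Theorem}
Let $x$ be a positive element of $L(\mathbb{F})$ or of $\Gamma(H)$, and let $0\leq\rho<1$. Then
$$
\frac{1-\rho}{(1+\rho)^3}\,\tau(x)\leq P_\rho x\leq\frac{1+\rho}{(1-\rho)^3}\,\tau(x).
$$
Both constants are optimal if $\mathbb{F}$ has infinite rank, and if $H\neq 0$, respectively.
\end{Theorem}
\begin{proof}
For $\Gamma(H)$, the lower bound follows from Theorem \ref{harnack}(1) and Lemma \ref{clt}.
The upper bound follows in the same way from Theorem \ref{harnack}(2), applied with $-\rho$, since $P_{-1}$ is a trace-preserving automorphism.
For optimality, restrict to $\Gamma(\R)$ and evaluate the continuous kernel \eqref{mehler} at $(0,\pi)$ and $(0,0)$.

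For the free group, define $B_\rho$ on $\C[\mathbb{F}]\otimes\C[\mathbb{F}]$ as in Section 3, with $P_\rho$ in place of $T_\rho$.
Put $C(gs\otimes s^{-1}h)=g\otimes h$ if $s$ is a generator or its inverse and the words $gs$ and $s^{-1}h$ are reduced.
Put $C(g\otimes h)=0$ if there is no cancellation in $gh$.
The proof of Lemma \ref{contr} applies, with the generators and their inverses as the letters $b_k$.

The form $B_\rho(g\otimes h,g'\otimes h')$ equals $\rho^{|g'^{-1}g|}$ if $gh=g'h'$, and it vanishes otherwise.
Since $C$ preserves the product $gh$, we may fix this product, say $gh=q$, and identify $g\otimes h$ with the vertex $g$ of the Cayley tree.
Then $C$ annihilates the vertices of the geodesic from $e$ to $q$, and it moves every other vertex one step towards this geodesic.

Let $g$ lie off the geodesic.
Then $B_\rho(g-\rho Cg,g')=0$ unless the path from $g'$ to the geodesic contains $g$, and $B_\rho(g-\rho Cg,g)=1-\rho^2$.
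Hence the vectors $g-\rho Cg$ are $B_\rho$-orthogonal to each other and to the vertices of the geodesic, and $B_\rho(g-\rho Cg)=1-\rho^2$.
On the geodesic, $B_\rho$ is given by the Toeplitz matrix $(\rho^{|k-l|})$.
Its symbol is the Poisson kernel, so its spectrum lies in $[\kappa,1/\kappa]$, where $\kappa=(1-\rho)/(1+\rho)$.
This interval also contains $1-\rho^2$, and therefore
$$
\kappa\|w\|_2^2\leq B_\rho(w-\rho Cw)\leq\kappa^{-1}\|w\|_2^2 .
$$
Both bounds now follow from Lemma \ref{rank}, exactly as in Theorem \ref{harnack}.

To prove optimality for infinite rank, let $S_n$ be the sum of all words of length $n$ in $d$ of the generators and their inverses.
Then $S_1^2=S_2+2d$ and $S_1S_n=S_{n+1}+(2d-1)S_{n-1}$ for $n\geq 2$.
Thus $(2d)^{-n/2}S_n$ is a polynomial in $s_d=(2d)^{-1/2}S_1$.
As $d\to\infty$, this polynomial converges to the one which expresses $U_n$ in terms of $2\cos\theta$, and $\|(2d)^{-n/2}S_n\|_2\to 1$.
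Consequently, for all polynomials $f,h$, the numbers $\tau(P_\rho(f(s_d))h(s_d))$ converge to the corresponding numbers in $\Gamma(\R)$.
Any constants valid for $L(\mathbb{F})$ are therefore valid for $\Gamma(\R)$, where ours are optimal.
\end{proof}

\begin{Remark}
For a fixed finite number of factors, Theorem \ref{harnack} and the sufficiency of condition (3) in Theorem \ref{main} remain valid.
We have not determined the best constant or the whole cone of positive multipliers in that case, nor the cone for the two gradings of this section.
\end{Remark}

\end{document}
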